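\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Dif}{\mathrm{Diff}}
\numberwithin{equation}{section}
\title[The stable range for the mapping class group]
{The stable range for the homology of the mapping class group of a
non-orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the slope $1/3$ in the homological stability theorem for
mapping class groups of non-orientable surfaces is best possible with
integral coefficients. In contrast to the orientable case, the slope can
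be raised with rational coefficients: from the action on an ordered
complex of separating arcs we obtain the slope $2/5$ for surfaces with one
boundary component. For these surfaces we also show that $3k+1$ is the
largest genus in which the $k$-th rational homology group, twisted by the
determinant character, is non-zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma_m^n$ be an orientable surface of genus $m$ with $n$ boundary
components. Harer \cite{Ha} proved that the $k$-th homology group of the
mapping class group $\M(\Sigma_m^n)$ is independent of $m$ when $m$ is
large. His range was enlarged by Ivanov \cite{I}, and then by Boldsen
\cite{Bo} and Randal-Williams \cite{R}, to
$k\le\frac23m-\mathrm{const}$. Morita's relations \cite{M2} among the
Miller--Morita--Mumford classes show that the slope $2/3$ is best possible,
even with rational coefficients. Galatius, Kupers and Randal-Williams
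\cite{GKR2} studied the homology just outside this range.

For the non-orientable surface $N_g^n$ with $g$ crosscaps and $n$ boundary
components, stability was proved by Wahl \cite{W} with slope $1/4$.
Randal-Williams \cite{R} raised the slope to $1/3$. That is, for $n\ge1$
there is a constant $C$ such that
\begin{equation}\label{known}
H_k(\M(N_g^n),\M(N_{g-1}^n);\Z)=0\quad\textrm{for }g\ge 3k+C.
\end{equation}
The unstable homology in degree one was computed by Korkmaz \cite{K} and
Stukow \cite{St}. To our knowledge it has remained open whether the slope
$1/3$ is optimal, and no better slope has been obtained with rational
coefficients.

In this paper we settle the first question and improve the rational range.
We prove the following.
\begin{itemize}
\item For all $k,n\ge1$ we have
$H_k(\M(N_{3k+1}^n),\M(N_{3k}^n);\FF_2)\ne0$. Hence the slope in
(\ref{known}) is optimal (Theorem \ref{main}).
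\item We have $H_k(\M(N_g^1),\M(N_{g-1}^1);\Q)=0$ for $5k\le 2g-7$
(Theorem \ref{rational}).
\item Let $\Q^-$ be the module given by the determinant of the action on
$H_1(N_g^1;\Q)$. Then $H_k(\M(N_g^1);\Q^-)$ is zero for $g\ge 3k+2$ and
non-zero for $g=3k+1$ (Theorems \ref{twisted} and \ref{main}).
\end{itemize}
We do not know whether the rational slope $2/5$ is optimal.

Part of our argument resembles the method of Szepietowski \cite{Sz}, which builds on
\cite{Br,Be}. He lets $\M(N_g^n)$ act on a simply connected ordered complex
of curves, expresses the stabilizers through the surfaces obtained by
cutting, and is left with finitely many sporadic surfaces to be treated by
hand. We work in all homological degrees. We use an ordered
complex of separating arcs, and in place of Brown's presentation we use the
cellular models of \cite{GKR1}, as was done for orientable surfaces in
\cite{GKR2}. Six sporadic surfaces remain. The unstable classes are powers
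of a non-orientable version of Morita's extension \cite{M1} of the Johnson
homomorphism.

Sections \ref{basic} and \ref{arcs} contain definitions and preliminary
results about arcs. In Section \ref{complex} we introduce the complex and
determine a range of acyclicity, the orbits and the stabilizers. From these
we derive in Section \ref{model} a model for the homology, whose first
generators are found in Section \ref{sporadic}. The two vanishing theorems
are proved in Section \ref{range}, and the unstable classes are constructed
in Section \ref{classes}.

\section{Basic definitions}\label{basic}

Surfaces are smooth, compact and connected. Let $\Dif(F)$ be the group of
diffeomorphisms of $F$ which are the identity near $\partial F$, and let
$\M(F)=\pi_0\Dif(F)$. If $\partial F\ne\emptyset$ or $\chi(F)<0$, the
components of $\Dif(F)$ are contractible \cite{G}, so $B\M(F)$ classifies
$F$-bundles with trivialized boundary. Put
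$$\gamma(\Sigma_m^n)=2m,\quad \gamma(N_g^n)=g,\quad
\rho(\Sigma_m^n)=m,\quad \rho(N_g^n)=\lfloor g/2\rfloor+1.$$
Thus $\rho(F)$ is the least number of tori and projective planes whose
connected sum is the surface $\hat F$ obtained by capping $\partial F$ with
discs. We have $\gamma/2\le\rho\le\gamma$. Under the boundary connected sum
$F\natural F'$ the function $\gamma$ is additive, and
\begin{equation}\label{subadd}
\rho(F\natural F')\le\rho(F)+\rho(F').
\end{equation}
For $n\ge1$, the sum with a M\"obius strip defines the {\it stabilization}
$\M(N_{g-1}^n)\to\M(N_g^n)$. All relative homology groups of mapping class
groups refer to this map. Of the earlier stability theorems we use only the
following qualitative form.

\begin{theorem}[Wahl \cite{W}]\label{wahl}
For each $k$ we have $H_k(\M(N_g^1),\M(N_{g-1}^1);\Z)=0$ for all
sufficiently large $g$. \qed
\end{theorem}

The determinant of the action on $H_1(F;\Q)$ is a character
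$\det\colon\M(F)\to\{\pm1\}$. It is trivial for orientable $F$ with
boundary, and it is compatible with $\natural$ and with capping boundary
components. Denote the corresponding modules by $\Z^-$ and $\Q^-$, and the
trivial module $\Q$ by $\Q^+$. The kernel of $\det$ in $\M(N_g^n)$ is the
{\it twist subgroup} $\T(N_g^n)$.

\begin{lemma}\label{mod2}
Let $n\ge1$. If $H_k(\M(N_g^n),\M(N_{g-1}^n);\Q^-)\ne0$, then
$H_k(\M(N_g^n),\M(N_{g-1}^n);\FF_2)\ne0$.
\end{lemma}
\begin{proof}
Mapping class groups are of type $FP_\infty$, so the relative group $G$
with coefficients in $\Z^-$ is finitely generated. It has positive rank,
whence $G/2G\ne0$. Since $\Z^-/2\Z^-$ is the trivial module $\FF_2$, the
group $G/2G$ embeds in the relative group with coefficients in $\FF_2$.
\end{proof}

A complex or poset is {\it $\ell$-acyclic} if its reduced rational homology
vanishes in degrees $\le\ell$. So $(-1)$-acyclic means non-empty, and the
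condition is void for $\ell\le-2$.

\section{A few results about arcs}\label{arcs}

Let $\Delta_0,\Delta_1\subset\partial F$ be disjoint non-empty finite sets,
which together meet $\nu$ boundary components. Let
$X(F)=X(F;\Delta_0,\Delta_1)$ be the complex whose simplices are the
isotopy classes of systems $\sigma$ of arcs from $\Delta_0$ to $\Delta_1$,
with disjoint interiors, such that the cut surface $F_\sigma$ is connected.

\begin{theorem}[Harer \cite{Ha}, Wahl {\cite[Section 3]{W}}]\label{harer}
Whether $F$ is orientable or not, $X(F)$ is
$(\gamma(F)+\nu-3)$-connected. \qed
\end{theorem}

For non-orientable $F$, let $X'(F)\subset X(F)$ consist of those $\sigma$
for which $F_\sigma$ is non-orientable. For orientable $F$ put
$X'(F)=X(F)$. The next lemma follows an argument of \cite{W}.

\begin{lemma}\label{Xprime}
The complex $X'(F)$ is $(\gamma(F)+\nu-4)$-acyclic.
\end{lemma}
\begin{proof}
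We may assume that $F$ is non-orientable. The arcs of a simplex $\sigma$
are dual to linearly independent classes in $H^1(F;\FF_2)$, and $F_\sigma$
is orientable if and only if $w_1(F)$ lies in their span. Hence each
simplex outside $X'(F)$ has a unique minimal face $\tau$ outside $X'(F)$.
The relative chain complex of $(X(F),X'(F))$ is therefore the direct sum,
over such $\tau$, of the augmented chain complexes of their links, shifted
by the number $t$ of arcs of $\tau$.

The link of $\tau$ is $X(F_\tau)$, taken with respect to the preimages of
$\Delta_0,\Delta_1$. By the Euler characteristic, cutting along $\tau$
lowers $\gamma+\nu$ by $t$. By Theorem \ref{harer} the relative homology
vanishes in degrees $\le\gamma(F)+\nu-3$, and the lemma follows.
\end{proof}

We also need a homological nerve lemma. Statements of this kind are used in
\cite{L,GKR2}.

\begin{lemma}\label{nerve}
Let $P$ be a poset of finite height and $X$ a simplicial complex. Suppose
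given subcomplexes $X_A\subset X$ for $A\in P$, with $X_A\subset X_{A'}$
when $A'\le A$. Put $P_\sigma=\{A\,|\,\sigma\in X_A\}$. Assume that:

(i) $X$ is $\ell$-acyclic;

(ii) $P_\sigma$ is $(\ell-\dim\sigma)$-acyclic for each simplex $\sigma$;

(iii) for each $A$ there are $a,b$ with $a+b+3\ge\ell$, such that $P_{<A}$
is $a$-acyclic and $X_A$ is $b$-acyclic.

Then $P$ is $\ell$-acyclic.
\end{lemma}
\begin{proof}
For $p,q\ge-1$ let $K_{p,q}$ have as a basis the pairs consisting of a
chain $A_0<\dots<A_p$ and a $q$-simplex of $X_{A_p}$. Both may be empty,
and for the empty chain we allow all simplices of $X$. This is a double
complex.

Filter it by the height of $A_p$. The quotients are the augmented complex
$\tilde C(X)$, placed in $p=-1$, and sums of the complexes
$\tilde C_{p-1}(P_{<A})\otimes\tilde C_q(X_A)$. By (i) and (iii), the
homology of $K$ vanishes in total degrees $<\ell$.

The row $q=-1$ is a subcomplex, with $\tilde H_i(P)$ in total degree $i-1$.
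By (ii), the quotient of $K$ by this row has no homology in total degrees
$\le\ell$. Thus $\tilde H_i(P)=0$ for $i\le\ell$.
\end{proof}

\section{The complex, its orbits and stabilizers}\label{complex}

Fix an interval $J\subset\partial F$. A {\it piece} is a subsurface
$A\subset F$, other than a disc, whose boundary is the union of $J$ and one
properly embedded arc. Let $P^+(F)$ be the poset of isotopy classes of
pieces, ordered by inclusion.

If $\partial F$ is connected and $F$ is not a disc, then $P^+(F)$ has a
greatest element, the piece whose complement is a disc. In this case we
define $P(F)$ by deleting it. Otherwise put $P(F)=P^+(F)$. The simplices of
$P(F)$ are ordered families of separating arcs. As usual, arcs which are
pairwise disjoint up to isotopy can be made disjoint simultaneously, and
the resulting system is unique up to isotopy.

For orientable surfaces the next theorem is due to \cite{GKR2}, following
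Looijenga \cite{L}, and we adapt their strategy.

\begin{theorem}\label{acyclic}
The poset $P(F)$ is $(\rho(F)-3)$-acyclic if $\partial F$ is connected, and
$(\rho(F)-2)$-acyclic otherwise.
\end{theorem}
\begin{proof}
Observe that the assertion for $F$ implies that $P^+(F)$ is
$(\rho(F)-2)$-acyclic in both cases. We use induction on $-\chi(F)$, the
case of the disc being void.

Put $\nu=1$ if $\partial F$ is connected and $\nu=2$ otherwise, and let
$\ell=\rho(F)+\nu-4$. Choose distinct points
$b_0,b_1\in\partial F\setminus J$, with $b_0$ on the component containing
$J$, and with $b_1$ on another component if $\nu=2$. We apply Lemma
\ref{nerve} to $P=P(F)$ and $X=X'(F;\{b_0\},\{b_1\})$, where $X_A$ consists
of the systems which can be made disjoint from $A$.

Condition (i) follows from Lemma \ref{Xprime}, because $\gamma\ge\rho$.

Let $\sigma\in X$ consist of $t$ arcs. Then $P_\sigma=P^+(F_\sigma)$. Each
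cut lowers $\gamma$ by at most $2$, and if $\nu=2$ the first cut does not
change it. The surfaces $F$ and $F_\sigma$ are both orientable or both
non-orientable, so
$$\rho(F_\sigma)\ge\rho(F)-(t+1-\nu).$$
By induction $P_\sigma$ is $(\ell-t+1)$-acyclic, which is (ii).

Let $A\in P$ and let $C$ be the closure of its complement. The poset
$P_{<A}=P(A)$ is $(\rho(A)-3)$-acyclic by induction. The complex $X_A$ is
$X'(C)$ if $A$ is orientable, and $X(C)$ if it is not. In both cases it is
$(\gamma(C)+\nu-4)$-acyclic. Since $\rho(A)+\gamma(C)\ge\rho(F)$ by
(\ref{subadd}), condition (iii) holds.
\end{proof}

Let $\Pi$ be the commutative monoid, under $\natural$, of diffeomorphism
types of surfaces with one boundary component. Its zero is the disc. For
$F\in\Pi$, a $p$-simplex of $P(F)$ cuts $F$ into an ordered sequence of
surfaces $F_0,\dots,F_{p+1}$, each a non-zero element of $\Pi$.

\begin{prop}\label{orbits}
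This defines a bijection from the $\M(F)$-orbits of $p$-simplices of $P(F)$
to the sequences of $p+2$ non-zero elements of $\Pi$ with sum $F$. The
stabilizer of a simplex is $\M(F_0)\times\dots\times\M(F_{p+1})$.
\end{prop}
\begin{proof}
Every sequence occurs. A surface with one boundary component has a
diffeomorphism reversing that component: a reflection if it is orientable,
and a boundary slide if it is not (see \cite[Section 5]{Sz}). So if two
simplices give the same sequence, there are diffeomorphisms between the
corresponding parts with any prescribed boundary values. They can be glued
to a diffeomorphism of $F$ fixing $\partial F$.

An element of the stabilizer preserves each arc up to isotopy, because the
arcs are ordered. It has a representative fixing the arcs pointwise. The
components of the space of arc systems with fixed endpoints are
contractible \cite{G}, so this representative is unique up to isotopy
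relative to the arcs.
\end{proof}

\section{The model for the homology}\label{model}

For $F\in\Pi$ identify $\Q^-$ with $\Lambda^{\gamma(F)}H_1(F;\Q)$. The
boundary connected sum makes
$$\HH^\pm=\bigoplus_{F\in\Pi,\ d\ge0}\HH^\pm_{F,d},\qquad
\HH^\pm_{F,d}=H_d(\M(F);\Q^\pm),$$
into two rings. The {\it parity} of an element of bidegree $(F,d)$ is that
of $d$ for the sign $+$, and that of $d+\gamma(F)$ for the sign $-$.
Commutativity is understood with the Koszul signs for this parity. Let $c$
and $h$ be the generators in bidegrees $(N_1^1,0)$ and $(\Sigma_1^1,0)$.
Multiplication by $c$ is the stabilization.

We use two facts about a non-unital $E_2$-algebra $R$ in $\Pi$-graded
rational chain complexes, concentrated in non-zero gradings and
non-negative degrees. Write $H^{E_i}(R)$ for the homology of its derived
$E_i$-indecomposables. For $i=1$ this is the homology of the reduced bar
complex, shifted down by one \cite[Section 13]{GKR1}.

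\medskip

(a) If $\rho'\colon\Pi\to\Z_{\ge0}$ is subadditive and
$H^{E_1}_{F,d}(R)=0$ for $d<\rho'(F)-1$, then also $H^{E_2}_{F,d}(R)=0$ for
$d<\rho'(F)-1$ \cite[Theorem 14.4]{GKR1}.

(b) The homology ring of $R$ is that of a differential Gerstenhaber algebra
which, apart from its differential, is free on $H^{E_2}(R)$. Indeed, the
$E_2$-operad is rationally formal \cite{Ta}, so $R$ can be replaced by a
differential Gerstenhaber algebra with the same homology and derived
indecomposables \cite{Hi}. One then takes its minimal model, constructed by
induction on $\gamma$.

\begin{prop}\label{cdga}
For each sign there is a commutative differential algebra
$\A^\pm=(\Lambda U^\pm,\partial)$, free as a commutative algebra on a
bigraded space $U^\pm$, such that:
\begin{itemize}
\item $\partial$ has bidegree $(0,-1)$ and decomposable values;
\item $H(\A^\pm)\cong\HH^\pm$ as bigraded rings;
\item $U^\pm_{F,d}=0$ if $F$ is the disc or $d<\rho(F)-1$.
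\end{itemize}
\end{prop}
\begin{proof}
The groups $\M(F)$, $F\in\Pi$, form a braided monoidal groupoid
\cite[Section 5.6]{RW}. Hence the sum $R^+$ of the complexes
$C_*(\M(F);\Q)$ over non-zero $F$ is an $E_2$-algebra
\cite[Section 17]{GKR1}. The braiding interchanges the summands of
$H_1(F\natural F')=H_1(F)\oplus H_1(F')$. So $\Q^-$, placed in degree
$\gamma(F)$, is a braided monoidal functor, and we obtain in the same way
an $E_2$-algebra $R^-$. We omit this shift of degree from the notation. It
accounts for our convention on parity, and it is harmless in (a) since
$\gamma$ is additive.

In grading $F$, the words of length $p+2$ in the bar complex of $R^\pm$
compute the homology of the groups $\M(F_0)\times\dots\times\M(F_{p+1})$,
taken over all sequences with sum $F$. By Proposition \ref{orbits} and
Shapiro's lemma, the bar complex is, up to a shift by two, the equivariant
augmented chain complex of $P(F)$. Thus
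$$H^{E_1}_{F,d}(R^\pm)\cong\tilde H^{\M(F)}_{d-1}(P(F);\Q^\pm)$$
(cf. \cite[Section 17]{GKR1}). By Theorem \ref{acyclic} this vanishes for
$d<\rho(F)-1$, and by (a) so does $H^{E_2}_{F,d}(R^\pm)$.

Adjoin a unit to the algebra in (b). As a commutative algebra it is free on
the space $L$ of Lie words in its generators. The quantity $d+1$ is
additive under the bracket, so (\ref{subadd}) gives $L_{F,d}=0$ for
$d<\rho(F)-1$. Now forget the bracket and let $\A^\pm$ be the minimal
Sullivan model. Its space of generators is the homology of $L$ with respect
to the linear part of the differential, so it satisfies the same bound.
\end{proof}

\section{The sporadic surfaces}\label{sporadic}

Call a non-zero $F\in\Pi$ {\it sporadic} if $5(\rho(F)-1)<2\gamma(F)$. The
sporadic surfaces are
$$N_1^1,\quad N_3^1,\quad \Sigma_1^1,\quad \Sigma_2^1,\quad
\Sigma_3^1,\quad \Sigma_4^1.$$
We need the following known facts about them.
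\begin{itemize}
\item $\M(N_1^1)$ is trivial and $H_1(\M(N_3^1);\Q)=0$. The latter follows
by abelianizing the presentation in \cite[Section 7]{Sz}.
\item $\M(\Sigma_1^1)$ is the braid group on three strands, and has the
homology of a circle.
\item $H_1(\M(\Sigma_2^1);\Q)=H_2(\M(\Sigma_2^1);\Q)=0$. The space
$H_2(\M(\Sigma_3^1);\Q)$ is spanned by one class $\lambda$, on which the
first Miller--Morita--Mumford class $e_1$ is non-zero (see \cite{KS} and
\cite[Section 3]{GKR2}).
\item $H_3(\M(\Sigma_4^1);\Q)=0$ \cite[Section 3]{GKR2}.
\end{itemize}

\begin{prop}\label{generators}
Free generators of $\A^\pm$ can be chosen so that those of bidegree $(F,d)$
with $5d<2\gamma(F)$ are three cycles representing $c$, $h$, $\lambda$, and
some generators of bidegree $(N_3^1,1)$. In $\A^+$ there is at most one of
the latter.
\end{prop}
\begin{proof}
Since $\rho\ge\gamma/2$, such a generator has $F$ sporadic and
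$d=\rho(F)-1$. Let $\D_F$ be the subcomplex of decomposable elements in
grading $F$. Omitting the sign, we have an exact sequence
\begin{equation}\label{indec}
H_d(\D_F)\to\HH_{F,d}\to U_{F,d}\to H_{d-1}(\D_F)\to\HH_{F,d-1}.
\end{equation}

For $N_1^1$ and $\Sigma_1^1$ we have $\D_F=0$. The generators in these
gradings are $c$, $h$ and a cycle $x$ of bidegree $(\Sigma_1^1,1)$.

For $\Sigma_2^1$ the complex $\D_F$ has basis $h^2,hx$. By (\ref{indec})
there is no generator of degree $1$, and there is one generator $y$ of
degree $2$, with $\partial y=hx$.

For $\Sigma_3^1$ the complex $\D_F$ is spanned in degrees $1$ and $2$ by
$h^2x$ and $hy$. So $H_1(\D_F)=H_2(\D_F)=0$ and
$\HH_{F,2}\cong U_{F,2}$. We take a cycle representing $\lambda$ as the
generator.

For $\Sigma_4^1$ the complex $\D_F$ is spanned in degree $2$ by $h^2y$ and
$h\lambda$, so $H_2(\D_F)$ is spanned by $h\lambda$. This class is non-zero
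in $\HH$, since $e_1$ is a stable class. As $\HH_{F,3}=0$, we get
$U_{F,3}=0$.

For $N_3^1$ and the sign $+$, the space $H_0(\D_F)$ is spanned by $c^3$ and
$ch$, and it maps onto $\HH^+_{F,0}=\Q$. As $\HH^+_{F,1}=0$, we get
$\dim U^+_{F,1}\le1$.
\end{proof}

\section{The vanishing theorems}\label{range}

For orientable surfaces the powers of $\lambda$ obstruct any improvement of
the slope \cite{GKR2}. We first show that this obstruction disappears from
the untwisted rational homology in the non-orientable case.

\begin{lemma}\label{flip}
If $y\in H_d(\M(N_g^1);\Q)$ and $n>2d$, then $\lambda^ny=0$ in $\HH^+$.
\end{lemma}
\begin{proof}
Let $Y$ be the space of tangent frames of the interior of $N=N_g^1$. It is
connected, because $N$ is non-orientable. Let $Y_n\subset Y^n$ consist of
the tuples of frames at distinct points. Let $\iota_i$ be the involution
which reverses the second vector of the $i$-th frame. Call a class {\it
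alternating} if each $\iota_i$ multiplies it by $-1$.

We claim that $Y_n$ has no non-zero alternating rational cohomology in
degrees $<n/2$. Locally $Y_n\subset Y^n$ is the complement of the diagonals
in a product of planes, times a Euclidean space. So, as in \cite{To}, the
Leray spectral sequence of this inclusion has
$$E_2^{p,q}=\bigoplus_S H^p(Y^S;\mathcal L_S).$$
Here $S$ runs over the partitions of $\{1,\dots,n\}$ into $n-q$ blocks,
$Y^S\subset Y^n$ is the locus where the base points agree within each
block, and $\mathcal L_S$ is a local system. If $\{i\}$ is a block, then
$Y^S$ has a direct factor $Y$, the system $\mathcal L_S$ is pulled back
from the other factors, and $\iota_i$ acts on this factor only. It acts
trivially on $H^0(Y)$. There are at least $n-2q$ such blocks, so an
alternating class has $p\ge n-2q$. Hence $p+q\ge n/2$, as claimed.

Let $Z$ be the Borel construction for the action of $\Dif(N)$ on $Y_n$.
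This action commutes with the $\iota_i$. By the claim and the Serre
spectral sequence, the alternating part of $H_d(Z;\Q)$ is zero.

The universal $N$-bundle over $Z$ has $n$ disjoint framed sections. Remove
discs around them and glue in $n$ bundles with fibre $\Sigma_3^1$, using
the frames to identify the boundaries. We obtain a map
$$\Phi\colon Z\times B\M(\Sigma_3^1)^n\to B\M(N^1_{g+6n}).$$
The glued bundle does not change if we apply $\iota_i$ and at the same time
conjugate the $i$-th factor by a reflection of $\Sigma_3^1$. Reversing the
orientation of the fibre changes the sign of $e_1$, hence of $\lambda$.
Therefore the map
$$f(z)=\Phi_*(z\times\lambda\times\dots\times\lambda),\qquad
z\in H_d(Z;\Q),$$
satisfies $f(\iota_{i*}z)=-f(z)$ for all $i$. It factors through the
projection onto the alternating part, so $f=0$. Finally, placing the frames
in a fixed collar of $\partial N$ gives a section $s$ of $Z\to B\M(N)$, and
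$\lambda^ny=f(s_*y)=0$.
\end{proof}

Let $I^\pm\subset\A^\pm$ be the sum of the parts of non-orientable grading.
It is a differential ideal, spanned by the monomials containing a generator
of non-orientable grading. We abbreviate the bidegree $(N_g^1,k)$ to
$(g,k)$, so that $H_{g,k}(I^\pm)=H_k(\M(N_g^1);\Q^\pm)$.

\begin{theorem}\label{rational}
If $5k\le2g-7$, then $H_k(\M(N_g^1),\M(N_{g-1}^1);\Q)=0$.
\end{theorem}
\begin{proof}
Define the weight of the bidegree $(F,d)$ to be $5d-2\gamma(F)$. The even
generators $c,h,\lambda$ of $\A^+$ have weights $-2,-4,-2$. By Proposition
\ref{generators} there is at most one other generator of negative weight.
It has weight $-1$ and is odd, so its square is zero.

The ideal $I=I^+$ is a free module over $\Q[c,h,\lambda]$. A basis consists
of the monomials of non-orientable grading in the remaining generators, and
of the products of $c$ with the monomials of orientable grading in the
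remaining generators. All these have weight $\ge-2$. Consider the complexes
$$I_1=I/cI,\qquad I_2=I_1/\lambda I_1,\qquad I_3=I_2/hI_2.$$
Each is the cokernel of an injective chain map, and $I_3$ is zero in
weights $\le-3$.

By Theorem \ref{wahl}, for fixed $k$ the group $H_{g,k}(I_1)$ vanishes when
$g$ is large. Hence so does $H_{g,k}(I_2)$, and every element of $H(I_2)$
is annihilated by a power of $h$. In the exact sequence
$$H_{g+2,k+1}(I_3)\to H_{g,k}(I_2)\stackrel{h}{\to}H_{g+2,k}(I_2)$$
the weight of the first term exceeds that of the second by $1$. So $h$ is
injective on $H(I_2)$ in weights $\le-4$. It lowers the weight, so all its
powers are injective there too. Thus $H(I_2)$ vanishes in weights $\le-4$.

The $\Q[\lambda]$-module $H(I_1)$ is an extension of a submodule of $H(I)$
by a quotient of $H(I)$. By Lemma \ref{flip}, each of its elements is
annihilated by a power of $\lambda$. In the exact sequence
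$$H_{g+6,k+3}(I_2)\to H_{g,k}(I_1)\stackrel{\lambda}{\to}
H_{g+6,k+2}(I_1)$$
the weight of the first term exceeds that of the second by $3$. As before,
it follows that $H(I_1)$ vanishes in weights $\le-7$.

So $H_{g,k}(I_1)=0$ for $5k\le 2g-7$. This says that stabilization from
genus $g-1$ to genus $g$ is surjective in degree $k$ and injective in
degree $k-1$.
\end{proof}

The stable rational cohomology is a polynomial ring on classes $\zeta_i$ of
degree $4i$, $i\ge1$ \cite{W}. We obtain the following.

\begin{cor}
In degrees $k\le\frac25g-2$, the ring $H^*(\M(N_g^1);\Q)$ coincides with
$\Q[\zeta_1,\zeta_2,\dots]$. \qed
\end{cor}

\begin{theorem}\label{twisted}
If $g\ge3k+2$, then $H_k(\M(N_g^1);\Q^-)=0$.
\end{theorem}
\begin{proof}
Let $I=I^-$. In $\A^-$ the generator $c$ is odd, so $c^2=0$. By Theorem
\ref{wahl} and Lemma \ref{mod2}, multiplication by $c$ maps onto
$H_{g,k}(I)$ when $g$ is large. Hence $H_{g,k}(I)=0$ for large $g$. It now
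suffices to show that $h$ is injective on $H_{g,k}(I)$ whenever $g\ge3k+2$.

This time define the weight of $(F,d)$ to be $3d-\gamma(F)$. By Proposition
\ref{generators}, the generators other than $h$ have the following weights:
$-1$ for $c$, zero for $\lambda$ and for those of bidegree $(N_3^1,1)$, and
positive for all the rest. Thus $I/hI$ is zero in weights $<-1$. In weight
$-1$ it is spanned by the monomials $c\lambda^jx_1\cdots x_r$, where the
$x_i$ have bidegree $(N_3^1,1)$. For reasons of bidegree $\partial x_i$ is
a multiple of $ch$. As $c^2=0$, these monomials are cycles already in $I$.

The kernel of $h$ on $H_{g,k}(I)$ is the image of the connecting
homomorphism from $H_{g+2,k+1}(I/hI)$. This group has weight
$3k-g+1\le-1$, so the connecting homomorphism is zero.
\end{proof}

\section{The unstable classes}\label{classes}

Let $\pi\colon E\to B$ be a bundle whose fibre is a closed non-orientable
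surface $N$ of genus $g$. Let $w$ be the rational orientation system of the
vertical tangent bundle. The spaces
$$V=H_1(N;w)\cong H^1(N;\Q)$$
form a local system on $B$ of rank $g-1$, with $\Lambda^{g-1}V\cong\Q^-$.
Since $H^0(N;w)=0$, restriction to a fibre gives, for every rational local
system $L$ on $B$, an isomorphism
\begin{equation}\label{restrict}
H^1(E;L\otimes w)\cong H^0(B;\mathrm{Hom}(V,L)).
\end{equation}
Let $u\in H^1(E;V\otimes w)$ correspond to the identity. We multiply
coefficients in the exterior algebra of $V$. Since $w^{\otimes3}=w$, we can
integrate $u^3$ along the fibre, and we put
$$\mu=\pi_!(u^3)\in H^1(B;\Lambda^3V).$$
If $g=3k+1$, we define
$$\alpha_k=\mu^k\in H^k(B;\Lambda^{3k}V)=H^k(B;\Q^-).$$
By capping the boundary we obtain classes
$\alpha_k\in H^k(\M(N_{3k+1}^n);\Q^-)$ for $n\ge1$.

\begin{lemma}\label{zero}
For $k,n\ge1$, the class $\alpha_k$ restricts to zero on $\M(N_{3k}^n)$.
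\end{lemma}
\begin{proof}
Over the classifying space $B$ of this group we have $E=E'\cup(B\times M)$,
where $M$ is a M\"obius strip and $E'$ has fibre $N_{3k}^1$. Let $\hat E'$
be obtained by replacing $M$ with a disc, and let $V',u',\mu'$ be the
objects associated with $\hat E'$.

We have $H^*(M;w)=0$, so $u$ comes from a class in
$H^1(E',\partial E';V\otimes w)$. Extend this class by zero to
$\hat u\in H^1(\hat E';V\otimes w)$. Then $\mu=\pi_!(\hat u^3)$. By
(\ref{restrict}), $\hat u=\phi_*u'$ for some map of local systems
$\phi\colon V'\to V$. Hence $\mu^k=\phi_*(\mu'^{\,k})$. But $V'$ has rank
$3k-1$, so $\Lambda^{3k}V'=0$.
\end{proof}

To show that $\alpha_k\ne0$ we need a gluing formula. Suppose that
$E=E'\cup E''$, where the bundles $E'$ and $E''$ have trivialized boundary
and fibres $N'=N_{g'}^1$ and $\Sigma=\Sigma_m^1$. Define
$\hat E',V',u',\mu'$ as in the last proof. Let $\eta\in H^1(B;V')$ be the
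restriction of $u'$ to the centres of the capping discs. Put
$H=H_1(\Sigma;\Q)$. Since $H^0(\Sigma,\partial\Sigma)=0$, there is a unique
class $v\in H^1(E'',\partial E'';H)$ which restricts to the identity of $H$
on a fibre. Put
$$\mu''=\pi_!(v^3)\in H^1(B;\Lambda^3H),\qquad
\omega=\pi_!(v^2)\in H^0(B;\Lambda^2H).$$
The element $\omega$ is a non-zero multiple of the bivector dual to the
intersection form.

\begin{lemma}\label{gluing}
We have $V\cong V'\oplus H$ and $\mu=\mu'+3\eta\omega+\mu''$.
\end{lemma}
\begin{proof}
Let $p\colon E\to\hat E'$ be the identity on $E'$ and collapse each fibre
of $E''$ onto the capping disc. The map $p_*\colon V\to V'$ and the map
$V\to H_1(N,N';w)=H$ define a surjection $V\to V'\oplus H$. By comparing
ranks it is an isomorphism. By (\ref{restrict}) we have $u=p^*u'+v$, where
$v$ is extended by zero.

The two summands commute, as both have odd cohomological degree and odd
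exterior degree. Expand $u^3$. The term $p^*u'^{\,3}$ integrates to $\mu'$.
The other terms are computed in $(E'',\partial E'')$, where
$p^*u'=\pi^*\eta$. They integrate to $3\eta^2\pi_!(v)=0$, to $3\eta\omega$
and to $\mu''$.
\end{proof}

The next lemma is an instance of the contraction formula of Kawazumi and
Morita (cf. \cite{KM}). We include the computation.

\begin{lemma}\label{genus3}
For the universal $\Sigma_3^1$-bundle, the class
$\mu''^{\,2}\in H^2(\M(\Sigma_3^1);\Lambda^6H)$ is non-zero.
\end{lemma}
\begin{proof}
Cap the fibres to get a bundle $\bar E$, with a section whose normal bundle
is trivial. Let $z\in H^2(\bar E)$ be dual to the section and let $e$ be
the vertical Euler class. Then $z^2=ze=0$ and $e_1=\pi_!(e^2)$. We regard
$v$ as a class relative to the section. On $\bar E\times_B\bar E$ let
subscripts denote pullbacks from the factors. Let $\Delta$ be dual to the
diagonal, and put $\delta=\Delta-z_1-z_2$.

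The contraction of $v_1v_2$ by the intersection form is $\pm\delta$.
Indeed, both classes lift to the cohomology relative to the locus where one
of the two points lies on the section. The corresponding relative
cohomology of the fibre vanishes in degrees $0$ and $1$, and injects into
the absolute cohomology in degree $2$. So it suffices to compare the two
classes on a fibre, where this is the usual formula for the class of the
diagonal. Restricting to the diagonal, we see that the contraction of $v^2$
is $\pm\theta$, where $\theta=e-2z$.

Identify $\Lambda^6H$ with $\Q$ by the Pfaffian of the intersection form.
Then $\mu''^{\,2}=\pi_!(v_1^3v_2^3)$ is a signed sum over the $15$ pairings
of the six factors. Each term is $\pm\pi_!(\delta^3)$ or
$\pm\pi_!(\delta\theta_1\theta_2)$. Since $z_i\delta=0$ and $z\theta=0$, in
both expressions one factor $\delta$ may be replaced by $\Delta$. So each
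term equals $\pm\pi_!(\theta^2)=\pm e_1$. Thus $\mu''^{\,2}$ is an odd
multiple of $e_1$, and $e_1\ne0$.
\end{proof}

\begin{prop}\label{nonzero}
For every $k\ge0$ the class $\alpha_k\in H^k(\M(N_{3k+1}^1);\Q^-)$ is
non-zero.
\end{prop}
\begin{proof}
For $k=0$ we have $\alpha_0=1$.

For $k=1$ write $N_4^1=N_2^1\natural\Sigma_1^1$ and restrict to
$\M(N_2^1)$. Here $V'$ and $H$ have ranks $1$ and $2$, so $\mu'=\mu''=0$
and $\alpha_1=3\eta\omega$. Suppose that $\eta=0$. Then $u'$ lifts to a
class relative to the section. The restriction of the lift to a fibre is an
$\M(N_2^1)$-equivariant retraction
$$r\colon H_1(K,*;w)\to V'=H_1(K;w),$$
where $K$ is the Klein bottle and $*$ is the centre of the capping disc.
The space $V'$ is spanned by the class of a two-sided non-separating curve
$a$. The Dehn twist about $a$ fixes this class. It sends the class $b$ of a
loop at $*$ crossing $a$ once to $b\pm a$. Hence $r(b\pm a)=r(b)$, which
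contradicts $r(a)=a$. So $\alpha_1\ne0$.

Now assume that $\alpha_k\ne0$. Write
$N^1_{3k+7}=N^1_{3k+1}\natural\Sigma_3^1$ and restrict $\alpha_{k+2}$ to
$\M(N^1_{3k+1})\times\M(\Sigma_3^1)$. In Lemma \ref{gluing} the class
$\mu'+3\eta\omega$ comes from the first factor and $\mu''$ from the second,
and they commute. The K\"unneth component of $\alpha_{k+2}$ of bidegree
$(k,2)$ is therefore
$$\binom{k+2}{2}(\mu'+3\eta\omega)^k\,\mu''^{\,2}
=\binom{k+2}{2}\,\alpha_k\times\mu''^{\,2},$$
where we used $\omega\wedge\Lambda^6H=0$. This is non-zero by Lemma
\ref{genus3}.
\end{proof}

\begin{theorem}\label{main}
Let $k,n\ge1$. The stabilization
$$H_k(\M(N_{3k}^n);\Q^-)\to H_k(\M(N_{3k+1}^n);\Q^-)$$
is not surjective, and
$$H_k(\M(N_{3k+1}^n),\M(N_{3k}^n);\FF_2)\ne0.$$
Consequently there are no constants $\kappa>1/3$ and $C$ such that the
groups $H_i(\M(N_g^n),\M(N_{g-1}^n);\Z)$ vanish for all $i\le\kappa g-C$.
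\end{theorem}
\begin{proof}
Embed $N_{3k+1}^1$ in $N_{3k+1}^n$ with planar complement. The class
$\alpha_k$ restricts to $\alpha_k$, so it is non-zero on $\M(N_{3k+1}^n)$
by Proposition \ref{nonzero}. It vanishes on $\M(N_{3k}^n)$ by Lemma
\ref{zero}. This proves the first assertion, and the second follows by
Lemma \ref{mod2}. By the universal coefficient theorem, the integral
relative homology for $g=3k+1$ is non-zero in degree $k$ or $k-1$. Since
$k$ is arbitrary, the last assertion follows.
\end{proof}

For $g\ge2$, the rational homology of $\T(N_g^1)$ is the direct sum of the
homology groups of $\M(N_g^1)$ with coefficients in $\Q$ and in $\Q^-$. So
Theorems \ref{twisted} and \ref{main} give the following statement, which
for $k=1$ is contained in \cite{St}.

\begin{cor}
Let $k\ge1$. The map $H_k(\T(N_g^1);\Q)\to H_k(\M(N_g^1);\Q)$ is an
isomorphism for $g\ge3k+2$, and it is not injective for $g=3k+1$. The
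optimal slope of rational homological stability for the groups $\T(N_g^1)$
is $1/3$.
\end{cor}
\begin{proof}
Only the last sentence needs a comment. Stability with slope $1/3$ follows
from Theorems \ref{rational} and \ref{twisted}, and its optimality from the
first assertion of Theorem \ref{main}.
\end{proof}

\end{document}
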